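\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pois}{\operatorname{Po}}
\newcommand{\IH}{\mathsf{IH}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Phase Transitions for Sparse Random Sets Under Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $p$-random subset of $\{0,1,\dots,N\}$ and let $L$ be an integer linear form in $h\ge2$ variables. Jeong and Miller found the asymptotic size of $L(A)$ below, at and above the threshold $p\asymp N^{-(h-1)/h}$, settling a corrected form of a conjecture of Hegarty and Miller. We give a short proof of their theorem in full. Beyond Markov's and Chebyshev's inequalities, the only probabilistic result it quotes is Harris's inequality. One estimate, for the probability that one or two given values are missing from $L(A)$, yields both the mean and the concentration in the critical and supercritical regimes together. The same counting also gives a short proof of their second threshold, $p\asymp N^{-(h-2)/(h-1)}$, for Poisson approximation of representation counts.
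\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A threshold problem often has a local side and a global side. Locally, one asks whether a given target is hit by one of many unlikely configurations. Globally, one asks how many targets are hit. If the local answer is robust enough to handle two targets at once, the global answer follows from Chebyshev's inequality. This paper takes that route for the image of a sparse random set of integers under a linear form.

The problem arose in the comparison of sumsets with difference sets. Hegarty and Miller \cite{HM} located the threshold for forms in two variables and made a conjecture for $h$ variables \cite[Conjecture 4.2]{HM}. Hogan and Miller \cite{HoM} treated coefficients $\pm1$ at and below the threshold. Jeong and Miller \cite{JM} corrected the conjecture and proved it for all forms, and theirs is the only earlier proof of the general theorem that we know of. It counts representations through asymptotics and unimodality of Gaussian binomial coefficients. It then computes expectations by the Stein--Chen method and Janson's inequalities, and obtains concentration from the martingale method of Kim and Vu.

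The theorems below are those of \cite{JM}; our contribution is the proof. Its ingredients have precedents. The inequalities of Harris and Janson are used in \cite{HM} to estimate the probability of a single missing difference. Closest in method is the work of Cilleruelo, Deshouillers, Lambert and Plagne on random sequences of pseudo $s$-th powers \cite[Section 5]{CDLP}. They bound the variance of a number of unrepresented integers by applying Janson's inequality to the representations of two integers at once, and we use the same device.

\subsection{Notation and Conventions}

Fix $h\ge2$ and a form $L(\bx)=u_1x_1+\dots+u_hx_h$ whose coefficients are nonzero integers with greatest common divisor $1$. Let $\Aut(L)$ be the group of permutations fixing the vector $(u_1,\dots,u_h)$, and put
\[
s=\sum_{u_i>0}u_i,\qquad d=\sum_{u_i<0}|u_i|,\qquad m=s+d,\qquad a=|\Aut(L)|,\qquad U=\prod_{i=1}^h|u_i|.
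\]
The random set $A$ contains each element of $I_N=\{0,\dots,N\}$ independently with probability $p=p(N)\in(0,1)$. We always assume that
\[
p\to0\quad\text{and}\quad Np\to\infty.
\]
We write $L(A)=\{L(\bx):\bx\in A^h\}$ and $L(A)^c=\{-dN,\dots,sN\}\setminus L(A)$. An integer $k\in[0,mN]$ is \emph{missing} if $-dN+k\notin L(A)$.

With $x_+=\max\{x,0\}$, the density of a sum of $h$ independent uniform variables on $[0,1]$ is
\[
\IH_h(x)=\frac1{(h-1)!}\sum_{j=0}^h(-1)^j\binom hj(x-j)_+^{h-1}.
\]
It is continuous, positive on $(0,h)$, and zero elsewhere. As in \cite{JM}, set
\[
\Phi_L(x)=\frac1{aU}\sum_{t_1=0}^{|u_1|-1}\cdots\sum_{t_h=0}^{|u_h|-1}\IH_h(x-t_1-\dots-t_h).
\]

Throughout, $N$ is large. We write $f\ll g$ for $f=o(g)$, $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for $f\lesssim g\lesssim f$. For a random variable $X$, the notation $X\sim f$ means that $X/f\to1$ in probability. In Sections \ref{sec:prelim}--\ref{sec:main}, implied constants depend only on $L$.

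\subsection{Main Results}

The main theorem describes the global transition.

\begin{theorem}[{\cite[Theorem 1.1]{JM}}]\label{thm:global}
Under the assumptions above, the following hold.
\begin{enumerate}
\item[(i)] If $p\ll N^{-(h-1)/h}$, then $|L(A)|\sim (Np)^h/a$.
\item[(ii)] If $p=cN^{-(h-1)/h}$ for a constant $c>0$, then
\[
|L(A)|\sim\Big(m-2\int_0^{m/2}e^{-c^h\Phi_L(x)}\,dx\Big)N,\qquad
|L(A)^c|\sim 2N\int_0^{m/2}e^{-c^h\Phi_L(x)}\,dx.
\]
\item[(iii)] If $p\gg N^{-(h-1)/h}$, then
\[
|L(A)^c|\sim\frac{2\,\Gamma\big(\frac1{h-1}\big)\,\big((h-1)!\,aU\big)^{1/(h-1)}}{(h-1)\,p^{h/(h-1)}}.
\]
\end{enumerate}
\end{theorem}

We also reprove the companion result on multiplicities. Call a tuple \emph{injective} if its entries are distinct. Let $\mathcal E_k$ be the set of injective $\bx\in I_N^h$ with $L(\bx)=-dN+k$, taken modulo the permutations that fix $(u_1,\dots,u_h)$. When $-dN+k=0$, we also quotient by any permutations that negate this vector. Let $W_k$ be the number of members of $\mathcal E_k$ whose entries all lie in $A$, and let $\mu_k=\E W_k=|\mathcal E_k|p^h$. We write $\dTV$ for the total variation distance between laws and $\Pois(\mu)$ for the Poisson law of mean $\mu$.

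\begin{theorem}[{\cite[Theorem 1.3]{JM}}]\label{thm:local}
Fix $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $p\ll N^{-(h-2)/(h-1)}$, then $\dTV(W_k,\Pois(\mu_k))\to0$ uniformly for $0\le k\le mN$.
\item[(ii)] If $p\gtrsim N^{-(h-2)/(h-1)}$, then $\dTV(W_k,\Pois(\mu_k))\gtrsim1$ uniformly for $\varepsilon N\le k\le(m-\varepsilon)N$.
\end{enumerate}
\end{theorem}

\subsection{Proof Outline}

Part (i) of Theorem \ref{thm:global} is a count of collisions. For the other two parts, we estimate the probability that one or two given values are missing. Three observations keep this short.

First, by symmetry we need only consider negative values of $L$. Two essentially different representations of negative values always impose two independent linear equations, so overlaps are counted without case analysis and no form is exceptional.

Second, Harris's inequality bounds the probability from below using all representations, and Janson's inequality bounds it from above using the injective ones. The two bounds have the same limit, so repeated entries need no separate treatment.

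Third, on the scale $M=p^{-h/(h-1)}$ the same upper bound decays exponentially. Dominated convergence therefore gives the first two moments of the number of missing values, whether $N/M$ is constant or tends to infinity. This replaces both the martingale argument of \cite{JM} and its division of the range into fringes and bulk.

\subsection{Organization}

Section \ref{sec:prelim} contains the counting lemmas and correlation inequalities, and Section \ref{sec:missing} the key estimate. Theorem \ref{thm:global} is proved in Sections \ref{sec:sub} and \ref{sec:main}. Section \ref{sec:local} proves Theorem \ref{thm:local} and is not needed for Theorem \ref{thm:global}.

\section{Preliminaries}\label{sec:prelim}

We use two symmetries. Replacing $L$ by $-L$ negates the image and exchanges $s$ and $d$, without changing $a$, $U$, $m$ or $\Phi_L$. So we assume from now on that $d\ge s$. Then
\begin{equation}\label{eq:negative}
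-dN+k<0\qquad\text{whenever } k<mN/2.
\end{equation}
Also, the reflection $A\mapsto N-A$ preserves the law of $A$ and exchanges the representations of $-dN+k$ with those of $-dN+(mN-k)$.

\subsection{Asymptotic Enumeration}

Let $T_k$ be the set of $\bx\in I_N^h$ with $L(\bx)=-dN+k$, that is, with
\begin{equation}\label{eq:positive}
\sum_{u_i>0}|u_i|x_i+\sum_{u_i<0}|u_i|(N-x_i)=k.
\end{equation}
Let $T_k^*$ consist of its injective members, and let $S(\bx)$ be the set of entries of $\bx$. Two injective tuples are \emph{equivalent} if they differ by a permutation in $\Aut(L)$. Each class has $a$ members, all with the same value and the same set of entries. Thus $\mu_k=|T_k^*|p^h/a$ for $k<mN/2$.

To bound a number of tuples, or of pairs of tuples, we first fix which entries are equal. There are $O(1)$ such patterns. If the pattern has $j$ distinct entries, we regard them as $j$ variables. We then use the following fact: \emph{if $j$ variables range over a set $B$ and satisfy $t$ linear equations with independent coefficient vectors, there are at most $|B|^{j-t}$ solutions}. Indeed, some $j-t$ of the variables determine the others.

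For a pair of injective tuples $\bx,\by$, the coefficient vectors $v,w$ of $L(\bx),L(\by)$ in these variables are rearrangements of $(u_1,\dots,u_h,0,\dots,0)$. We have $v=w$ exactly when $\bx$ and $\by$ are equivalent. Since $v$ and $w$ have the same nonzero length, they are independent unless $v=\pm w$.

\begin{lemma}\label{lem:upper}
Let $1\le k<mN/2$ and $0\le l,l'\le k$.
\begin{enumerate}
\item[(i)] There are $O(k^{j-1})$ tuples $\bx\in T_l$ with $|S(\bx)|=j$.
\item[(ii)] There are $O(k^{j-2})$ pairs of inequivalent tuples $\bx\in T_l^*$, $\by\in T_{l'}^*$ with $|S(\bx)\cup S(\by)|=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:positive}, every entry is within $k$ of $0$ or of $N$, so we may take $|B|\le2k+2$. By \eqref{eq:negative}, $L(\bx)$ and $L(\by)$ are negative. In (i), this shows that the coefficient vector of $L(\bx)$ is nonzero. In (ii), it rules out $v=-w$, so the two equations are independent.
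\end{proof}

The next lemma combines Schur's classical partial fraction argument (see \cite[Section 3.15]{Wilf}) with inclusion--exclusion, which was used for coefficients $\pm1$ in \cite{HoM}.

\begin{lemma}\label{lem:count}
For $1\le k\le mN$ we have $|T_k|=aN^{h-1}\Phi_L(k/N)+O(k^{h-2})$.
\end{lemma}

\begin{proof}
Write $P(z)=\prod_i(1-z^{|u_i|})=\sum_{j=0}^m c_jz^j$ and $1/P(z)=\sum_n\rho(n)z^n$, with $\rho(n)=0$ for $n<0$. At $z=1$, the function $1/P$ has a pole with leading term $U^{-1}(1-z)^{-h}$. Its other poles are roots of unity, and they have order at most $h-1$ because the $u_i$ have no common factor. Partial fractions give
\[
\rho(n)=\frac{n_+^{h-1}}{(h-1)!\,U}+O(k^{h-2})\qquad\text{for all } n\le k.
\]
By \eqref{eq:positive}, $|T_k|$ is the coefficient of $z^k$ in $P(z^{N+1})/P(z)$. Hence
\[
|T_k|=\sum_jc_j\,\rho\big(k-j(N+1)\big)=\frac{N^{h-1}}{(h-1)!\,U}\sum_jc_j(k/N-j)_+^{h-1}+O(k^{h-2}).
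\]
Finally, expanding $P(z)=(1-z)^h\prod_i(1+z+\dots+z^{|u_i|-1})$ shows that $\sum_jc_j(x-j)_+^{h-1}=(h-1)!\,aU\,\Phi_L(x)$.
\end{proof}

By its definition, $\Phi_L$ is continuous, is positive on $(0,m)$, and satisfies
\begin{equation}\label{eq:kappa}
\Phi_L(x)=\kappa x^{h-1}\quad\text{for }0\le x\le1,\qquad\text{where }\kappa=\frac1{(h-1)!\,aU}.
\end{equation}
So $\Phi_L(x)\asymp x^{h-1}$ on $[0,m/2]$. By Lemma \ref{lem:upper}(i), only $O(k^{h-2})$ members of $T_k$ fail to be injective when $1\le k<mN/2$. Since $1/p\to\infty$, we conclude that
\begin{equation}\label{eq:mean}
\mu_k=N^{h-1}p^h\Phi_L(k/N)+O(k^{h-2}p^h)\asymp k^{h-1}p^h\qquad\text{for }1/p\le k<mN/2.
\end{equation}

\subsection{Correlation Inequalities}

Harris's inequality \cite{Har} states that $\E[fg]\ge\E f\,\E g$ whenever $f$ and $g$ are decreasing functions of finitely many independent $\{0,1\}$-valued variables. The next lemma collects two standard consequences. The upper bound is Janson's inequality \cite{Jan} (see also \cite[Section 2.2]{JLR}). We include Janson's short proof, since we need to allow repeated sets.

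\begin{lemma}\label{lem:janson}
Let $S_1,\dots,S_n$ be nonempty subsets of $I_N$, not necessarily distinct, and let $X_i$ be the indicator of $S_i\subseteq A$. Put $W=\sum_iX_i$, $\mu=\E W$ and $\Delta=\sum_{S_i\cap S_j\ne\emptyset}\E[X_iX_j]$, where the sum is over ordered pairs and includes $i=j$. Then
\[
e^{-\mu/(1-p)}\le\Prob(W=0)\le e^{-\mu^2/\Delta}.
\]
\end{lemma}

\begin{proof}
Harris's inequality gives $\Prob(W=0)\ge\prod_i(1-\E X_i)$, and $1-q\ge e^{-q/(1-p)}$ for $0\le q\le p$. This is the lower bound.

For $t\ge0$ let $\Psi(t)=\E e^{-tW}$, and let $V_i$ be the sum of the $X_j$ with $S_j\cap S_i\neq\emptyset$. The variable $W-V_i$ is independent of $X_i$ and is at most $W$. Applying Harris's inequality conditionally on $X_i=1$ therefore gives $\E[X_ie^{-tW}]\ge\E[X_ie^{-tV_i}]\,\Psi(t)$. We sum over $i$ and use Jensen's inequality, noting that $\sum_i\E[X_iV_i]=\Delta$:
\[
-\frac{\Psi'(t)}{\Psi(t)}\ge\sum_i\E[X_ie^{-tV_i}]\ge\mu e^{-t\Delta/\mu}.
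\]
Integrating over $t\ge0$ gives $-\log\Prob(W=0)\ge\mu^2/\Delta$.
\end{proof}

\section{Missing Values}\label{sec:missing}

The dependence between representations of $-dN+k$ is measured by
\[
\eta_k=k^{h-2}p^{h-1}=\frac{k^{h-1}p^h}{kp}.
\]

\begin{proposition}\label{prop:key}
Let $K$ consist of one or two integers in $[0,mN/2)$, and suppose that $k=\max K\ge1/p$. Put $\mu_K=\sum_{l\in K}\mu_l$. Then $\mu_K\asymp k^{h-1}p^h$, and for a constant $C$ depending only on $L$,
\[
\exp\Big(-\frac{\mu_K+C\eta_k}{1-p}\Big)\le\Prob(\text{every }l\in K\text{ is missing})\le\exp\Big(-\frac{\mu_K}{1+C\eta_k}\Big).
\]
\end{proposition}

\begin{proof}
The order of $\mu_K$ follows from \eqref{eq:mean} and Lemma \ref{lem:upper}(i). The event in question occurs exactly when $A$ contains none of the sets $S(\bx)$ with $\bx\in\bigcup_{l\in K}T_l$.

For the lower bound, apply Lemma \ref{lem:janson} to these sets, listing each once. Those of size $h$ contribute at most $\mu_K$ to $\mu$. By Lemma \ref{lem:upper}(i) and $kp\ge1$, the smaller ones contribute $O\big(\sum_{j=1}^{h-1}k^{j-1}p^j\big)=O(\eta_k)$.

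For the upper bound, apply Lemma \ref{lem:janson} with one set $S(\bx)$ for each equivalence class in $\bigcup_{l\in K}T_l^*$. Then $\mu=\mu_K$, and the diagonal terms of $\Delta$ sum to $\mu_K$. By Lemma \ref{lem:upper}(ii) and $kp\ge1$, the other terms satisfy
\begin{equation}\label{eq:overlap}
\Delta-\mu_K\lesssim\sum_{j=h}^{2h-1}k^{j-2}p^j\lesssim k^{2h-3}p^{2h-1}\asymp\mu_K\eta_k.
\end{equation}
Hence $\mu^2/\Delta\ge\mu_K/(1+C\eta_k)$.
\end{proof}

\section{Subcritical Decay}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:global}(i)]
Let $n=|A|$, so that $n\sim Np$ by Chebyshev's inequality. The set $A^h$ contains $O(n^{h-1})$ non-injective tuples and $n(n-1)\cdots(n-h+1)/a$ classes of injective ones. Let $Q$ count the pairs of inequivalent injective tuples $\bx,\by\in A^h$ with $L(\bx)=L(\by)$. Then
\[
|L(A)|=n^h/a+O(n^{h-1}+Q).
\]
For such a pair, the equation $L(\bx)=L(\by)$ has the nonzero coefficient vector $v-w$. So $I_N^h$ contains $O(N^{j-1})$ such pairs with $j$ distinct entries in all, and
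\[
\E Q\lesssim\sum_{j=h}^{2h}N^{j-1}p^j\lesssim(Np)^h\cdot N^{h-1}p^h\ll(Np)^h.
\]
By Markov's inequality, $Q/(Np)^h\to0$ in probability.
\end{proof}

\section{Critical and Supercritical Decay}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:global}(ii) and (iii)]
Put $M=p^{-h/(h-1)}$, so that $M^{h-1}p^h=1$ and $Mp\to\infty$. Define $\tau=\lim N/M$ and a function $\lambda$ by
\[
\begin{array}{lll}
\tau=c^{h/(h-1)},&\quad\lambda(x)=c^h\Phi_L(x/\tau)&\quad\text{in case (ii)},\\[3pt]
\tau=\infty,&\quad\lambda(x)=\kappa x^{h-1}&\quad\text{in case (iii)}.
\end{array}
\]
Let $Y$ be the number of missing integers in $[0,mN/2)$. We claim that
\begin{equation}\label{eq:moments}
\E\big[(Y/M)^t\big]\to J^t\quad\text{for }t=1,2,\qquad\text{where }J=\int_0^{m\tau/2}e^{-\lambda(x)}\,dx.
\end{equation}
For $x_1,\dots,x_t>0$, let $f_N(x_1,\dots,x_t)$ be the probability that each $\lfloor x_iM\rfloor$ is less than $mN/2$ and is missing. Then $\E[(Y/M)^t]$ is the integral of $f_N$ over $(0,\infty)^t$.

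\smallskip
\emph{Pointwise limit.} Fix $0<x<m\tau/2$ and let $k=\lfloor xM\rfloor$. Then $k<mN/2$ for large $N$, while $kp\to\infty$ and $k^{h-1}p^h\to x^{h-1}$. Thus $\eta_k\to0$. Also $\mu_k\to\lambda(x)$ by \eqref{eq:mean}, using \eqref{eq:kappa} in case (iii). Proposition \ref{prop:key} now gives
\[
f_N(x_1,\dots,x_t)\to\prod_{i=1}^te^{-\lambda(x_i)}
\]
whenever the $x_i$ are distinct and less than $m\tau/2$. If some $x_i>m\tau/2$, then $f_N(x_1,\dots,x_t)=0$ for large $N$. These two cases cover almost every point.

\smallskip
\emph{Domination.} If $k\ge M$ in Proposition \ref{prop:key}, then
\[
\frac{\mu_K}{1+C\eta_k}\gtrsim\min\big\{(k/M)^{h-1},\,kp\big\}\ge k/M.
\]
So there is a constant $\delta>0$ such that $f_N(x_1,\dots,x_t)\le e^{-\delta(\max_ix_i-2)}$ for all large $N$ and all $x_i$, the bound being trivial when $\max_ix_i\le2$. The right side is integrable, so \eqref{eq:moments} follows by dominated convergence.

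\smallskip
By \eqref{eq:moments} and Chebyshev's inequality, $Y\sim JM$. By reflection, the number of missing integers in $(mN/2,mN]$ has the same law as $Y$. At most one integer remains, so
\[
|L(A)^c|\sim2JM.
\]
In case (ii) we have $\tau M=N$, so $JM=N\int_0^{m/2}e^{-c^h\Phi_L(x)}\,dx$. This integral is less than $m/2$, and the formula for $|L(A)|=mN+1-|L(A)^c|$ follows too. In case (iii),
\[
J=\int_0^\infty e^{-\kappa x^{h-1}}\,dx=\frac{\Gamma\big(\frac1{h-1}\big)}{(h-1)\,\kappa^{1/(h-1)}}.
\]
This completes the proof of Theorem \ref{thm:global}.
\end{proof}

\section{Local Poisson Convergence}\label{sec:local}

We turn to Theorem \ref{thm:local}. By reflection, we may assume that $k\le mN/2$. For $\Lambda\in\mathcal E_k$, let $S(\Lambda)$ be its set of entries and let $X_\Lambda$ be the indicator of $S(\Lambda)\subseteq A$. Say that $\Lambda$ and $\Lambda'$ \emph{meet} if these sets intersect. Let $b_k$ be the sum of $\E[X_\Lambda X_{\Lambda'}]$ over ordered pairs $\Lambda\ne\Lambda'$ that meet. For $1/p\le k<mN/2$, \eqref{eq:mean} and \eqref{eq:overlap} give
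\begin{equation}\label{eq:localinput}
\mu_k\asymp k^{h-1}p^h,\qquad b_k\lesssim\mu_k\eta_k.
\end{equation}

These estimates also hold at $k=mN/2$, with one exception. If $d>s$, the value $-dN+k$ is still negative and the proofs are unchanged. If $d=s$, the value is $0$. Distinct members of $\mathcal E_k$ then have $v\ne\pm w$ by definition, so they obey the bound of Lemma \ref{lem:upper}(ii). Moreover, the equations $x_i=x_j$ and $L(\bx)=0$ are independent unless $L=\pm(x_1-x_2)$. For all other forms there are thus $O(k^{h-2})$ non-injective solutions, and Lemma \ref{lem:count} gives the order of $\mu_k$. In the exceptional case $W_k=0$, and there is nothing to prove.

\subsection{Upper Bound}

As in \cite{JM}, we use the Stein--Chen bound of Arratia, Goldstein and Gordon \cite[Theorem 1]{AGG}. In the setting of Lemma \ref{lem:janson}, it states that
\[
\dTV(W,\Pois(\mu))\le\frac1\mu\Big(\sum_{S_i\cap S_j\ne\emptyset}\E X_i\,\E X_j+\sum_{i\ne j,\ S_i\cap S_j\ne\emptyset}\E[X_iX_j]\Big).
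\]
For $k\ge1/p$, this and \eqref{eq:localinput} give
\[
\dTV(W_k,\Pois(\mu_k))\le p^h+2b_k/\mu_k\lesssim N^{h-2}p^{h-1}.
\]
For $k<1/p$, both laws give mass at least $1-\mu_k$ to $0$. Their distance is then at most $\mu_k$, and $\mu_k\le(k+1)^{h-1}p^h\lesssim p$ by \eqref{eq:positive}. This proves Theorem \ref{thm:local}(i).

\subsection{Lower Bound}

Now suppose that $\eta:=N^{h-2}p^{h-1}\gtrsim1$, which forces $h\ge3$, and that $\varepsilon N\le k\le mN/2$. Constants may depend on $\varepsilon$ and on the lower bound for $\eta$. Write $W=W_k$ and $\mu=\mu_k$, so that $\mu\asymp Np\,\eta$. Like \cite{JM}, we use excess variance together with a fourth moment bound. In place of the result \cite[Theorem 3.E]{BHJ} applied there, Cauchy--Schwarz suffices. Couple $W$ with a $\Pois(\mu)$ variable $Z$ so that $\Prob(W\ne Z)=\dTV(W,\Pois(\mu))$. Then
\begin{equation}\label{eq:cs}
\Var W-\mu=\E\big[(W-\mu)^2-(Z-\mu)^2\big]\le\E\big[(W-\mu)^2\mathbf 1_{W\ne Z}\big]\le\sqrt{\E(W-\mu)^4\,\Prob(W\ne Z)}.
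\end{equation}

We first bound the variance from below. Let $D_n$ count the $\Lambda$ with $n\in S(\Lambda)$. The number of ordered pairs that meet is at least
\[
\frac1h\sum_{n\in I_N}D_n^2\ge\frac{h|\mathcal E_k|^2}{N+1}\asymp N^{2h-3},
\]
and only $O(N^{h-1})$ of them are diagonal. The indicators of a pair that meets have covariance at least $p^{2h-1}(1-p)$, and those of any other pair are independent. The diagonal terms of the variance sum to $\mu-p^h\mu$. Since $N^{2h-3}p^{2h-1}\asymp\mu\eta\gg p^h\mu$, we get
\begin{equation}\label{eq:var}
\Var W-\mu\gtrsim\mu\eta.
\end{equation}

Next, for any set $R$ of at most $3h$ integers,
\begin{equation}\label{eq:extend}
\sum_{\Lambda:\,S(\Lambda)\cap R\ne\emptyset}p^{|S(\Lambda)\setminus R|}\lesssim1+\sum_{j=1}^{h-1}N^{j-1}p^j\lesssim\eta.
\end{equation}
Indeed, the entries in $R$ can be chosen and placed in $O(1)$ ways, and if $j\ge1$ entries remain, they satisfy a nontrivial linear equation. Now expand $\E(W-\mu)^4$ as a sum over quadruples $(\Lambda_1,\dots,\Lambda_4)$. Each term is at most $16\,\E[X_{\Lambda_1}\cdots X_{\Lambda_4}]$ in absolute value, and it vanishes if some $\Lambda_i$ meets none of the other three. Every other quadruple either splits into two meeting pairs with no entry in common, or can be ordered so that each member after the first meets an earlier one. Choosing the members one at a time and using \eqref{eq:extend}, we obtain
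\[
\E(W-\mu)^4\lesssim(\mu\eta)^2+\mu\eta^3\lesssim(\mu\eta)^2.
\]
With \eqref{eq:cs} and \eqref{eq:var}, this gives $\dTV(W,\Pois(\mu))\gtrsim1$ and proves Theorem \ref{thm:local}(ii).

\section{Future Directions}

Our proof shows that the number of missing values has variance $o(M^2)$, but it does not identify the order of the fluctuations. It would be interesting to find this order and a limit law. The arithmetic of $L$ enters the proof of Theorem \ref{thm:global} only through Lemmas \ref{lem:upper} and \ref{lem:count}, so one may also ask for analogues of these two lemmas in the higher-dimensional setting proposed in \cite[Section 8]{JM}.

\end{document}
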